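\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Sing}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\title[Moduli of spaces of bounded rank]{Basic spaces of matrices have moduli \\ in every rank at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud and Harris showed that the basic spaces of matrices of rank $r$ have moduli when $r$ is large. Huang and Landsberg showed that they have none when $r=4$, and asked where moduli first appear. We show that they appear for $r=6$, and for every larger $r$. Our examples are square matrices of linear forms whose coefficients are theta constants. In rank $6$ they are parametrised by Klein's quartic, and fill out an irreducible component of the variety of singular matrices of linear forms.
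\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a vector space of complex matrices. The {\em rank} of $E$ is the largest rank of any of its elements. It is an old problem to list the spaces of a given rank $r$, up to row and column operations and transposition. New spaces may be made from old ones by adding arbitrary rows or columns, deleting rows or columns, forming block sums, or passing to subspaces. Eisenbud and Harris \cite{EH} singled out the spaces that do not arise in these ways, and called them {\em basic}. We recall the definition in Section~\ref{sec:stat}.

For small $r$ the list is short. If $r=2$ then Atkinson and Lloyd \cite{AL} found only the space of $3 \times 3$ alternating matrices. If $r=3$ then the only basic space consists of the maps $\C^4 \to \wedge^2 \C^4$ given by multiplication by a vector; see \cite{A}, \cite{EH}. The case $r=4$ was settled some forty years later by Huang and Landsberg \cite{HL}, who showed that there are exactly four basic spaces.

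For large $r$ there is no finite list. Indeed Eisenbud and Harris observed that the linear parts of the free resolutions of suitable projective curves give basic spaces, and that these have moduli. Huang and Landsberg \cite[Question 2.2]{HL} asked for the smallest $r$ at which moduli appear.

In this paper we show that there are moduli for every $r \ge 6$. The answer to the question is therefore $5$ or $6$, and it is $6$ provided that there are only finitely many basic spaces of rank $5$. We do not prove this last statement. Our construction does give a basic space of rank $5$, but in that case the parameter can be removed by row and column operations (Remark~\ref{rem:five}).

Our spaces of rank $n-1$ are given by $n \times n$ matrices in which each entry is a theta constant times one of $n$ variables. Matrices of this shape are familiar from the study of varieties with Heisenberg symmetry, for example the Moore matrices in \cite{GP}. The closest earlier work is that of Polishchuk \cite{P1}, \cite{P2}, who attaches Cremona transformations of $\PP^{n-1}$ to short exact sequences of stable bundles on an elliptic curve. Our formula is modelled on the composition of morphisms between such bundles, written in terms of theta functions as in \cite{PZ}. For the quadratic Cremona transformation of $\PP^6$ attached to an elliptic curve, and its syzygies, see \cite{ST} and \cite{HKS}. Our contribution is to prove that the spaces are basic, that they vary, and that (subject to a coprimality condition) they have no other deformations. The proofs make no use of bundles on elliptic curves.

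The results are stated in Section~\ref{sec:stat}. In Section~\ref{sec:det} we show that our matrices are singular, by recognising the determinant as a theta function. In Sections~\ref{sec:cusp} and~\ref{sec:basic} we prove that they are basic. We do this by degenerating to a matrix with two non-zero entries in each row, for which everything reduces to a statement about arcs on a circle. In Section~\ref{sec:vary} we show that the family is non-trivial, and it is here that the bound $r \ge 6$ arises. The deformations are computed in Section~\ref{sec:comp}.

We work over $\C$ throughout. Variables, rows and columns are all indexed by $\Z/n\Z$.

\section{Statement of results}
\label{sec:stat}

A space of matrices with basis $M^{(0)}, \ldots, M^{(d-1)}$ is described by the matrix of linear forms $M = \sum_a x_a M^{(a)}$. If $M$ has size $b \times c$ then it defines a map of sheaves $\OO^c \to \OO(1)^b$ on $\PP^{d-1}$. We write $\EE$ for the image of this map, and $\FF$ for the image of the map defined by $M^T$. Following \cite{EH} and \cite{HL}, the space is {\em basic} if it has the following three properties.
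\begin{enumerate}
\item It is {\em strongly indecomposable}: neither $\EE$ nor $\FF$ is a direct sum of two non-zero sheaves.
\item It is {\em unexpandable}: each of $M$ and $M^T$ is the linear part of the kernel of a map of graded free modules over $\C[x_0, \ldots, x_{d-1}]$. This says that no new row or column can be added without increasing the rank.
\item It is {\em unliftable}: it is not properly contained in a space of $b \times c$ matrices of the same rank.
\end{enumerate}
Two spaces $E_1$ and $E_2$ are {\em equivalent} if $E_2 = P E_1 Q$ or $E_2 = P E_1^T Q$ for some invertible matrices $P$ and $Q$.

We fix integers $2 \le k < l$ and put $n = k+l+1$. For $|q|<1$ and $m \in \Z/n\Z$ let
\[ \theta_m = \sum_{r \equiv m \ (\mathrm{mod}\ n)} (-1)^r q^{r(r-1)/2}. \]
We then define
\begin{equation}
\label{defM}
M_q = \big( \theta_{j-i} \, x_{(k+1)i - kj} \big)_{i,j \in \Z/n\Z},
\end{equation}
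and write $E_q$ for the corresponding space of $n \times n$ matrices. We say that a statement holds for {\em general} $q$ if it holds outside the zero set of some non-zero holomorphic function on the unit disc.

\begin{Theorem}
\label{thm1}
Let $2 \le k < l$ and $n=k+l+1$.
\begin{enumerate}
\item For general $q$ the space $E_q$ is basic, of dimension $n$ and rank $n-1$. Its sheaves have $c_1(\EE) = k$ and $c_1(\FF) = l$.
\item If $n \ge 7$ then each equivalence class contains $E_q$ for at most countably many values of $q$.
\end{enumerate}
\end{Theorem}

Taking $k=2$ and $l=r-2$ gives the result in the title.

\begin{Corollary}
For every $r \ge 6$ there is a one-parameter family of basic spaces of rank $r$ that meets uncountably many equivalence classes.
\end{Corollary}

Let $V$ be the vector space of $n \times n$ matrices of linear forms in $x_0, \ldots, x_{n-1}$. The group $G = \GL_n \times \GL_n \times \GL_n$ acts on $V$ by changes of variables, row operations and column operations. It preserves the subvariety $\Sing \subset V$ of matrices whose determinant is identically zero.

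\begin{Theorem}
\label{thm2}
Suppose that $n$ is coprime to $k(k+1)$. Then the Zariski closure of $\bigcup_q G \cdot M_q$ is an irreducible component of $\Sing$. A general orbit in this component has codimension exactly one.
\end{Theorem}

Both theorems apply in rank $6$, with $(k,l) = (2,4)$. In this case the symmetry $\theta_{1-m} = -\theta_m$ gives $(\theta_0, \ldots, \theta_6) = (a,-a,b,-c,0,c,-b)$, and the matrix~\eqref{defM} is
\begin{equation}
\label{seven}
M = \begin{pmatrix}
 a x_0 & -a x_5 & b x_3 & -c x_1 & 0 & c x_4 & -b x_2 \\
 -b x_3 & a x_1 & -a x_6 & b x_4 & -c x_2 & 0 & c x_5 \\
 c x_6 & -b x_4 & a x_2 & -a x_0 & b x_5 & -c x_3 & 0 \\
 0 & c x_0 & -b x_5 & a x_3 & -a x_1 & b x_6 & -c x_4 \\
 -c x_5 & 0 & c x_1 & -b x_6 & a x_4 & -a x_2 & b x_0 \\
 b x_1 & -c x_6 & 0 & c x_2 & -b x_0 & a x_5 & -a x_3 \\
 -a x_4 & b x_2 & -c x_0 & 0 & c x_3 & -b x_1 & a x_6
\end{pmatrix}.
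\end{equation}
The series $a,b,c$ are the classical parametrisation of Klein's quartic
\[ K(a,b,c) = a^3 c - a b^3 + b c^3 = 0; \]
see for example \cite{El}. One may check by hand that~\eqref{seven} is singular on this curve. If $y$ is the column vector with entries
\[ y_{t-2} = abc \, x_t^2 + a^2 c \, x_{t-1} x_{t+1} - b c^2 \, x_{t-2} x_{t+2} - a b^2 \, x_{t-3} x_{t+3}, \]
then the $i$th entry of $My$ is $K(a,b,c) (x_i x_{i+1} x_{i+3} - x_{i+2} x_{i+4} x_{i+5})$.

\section{A theta function identity}
\label{sec:det}

\begin{Proposition}
\label{prop:det}
We have $\det M_q = 0$ for all $|q|<1$.
\end{Proposition}

\begin{proof}
By continuity we may assume $q \ne 0$. We fix complex values for the $x_a$, and introduce an extra variable $u \in \C^\times$ by putting
\[ \theta_m(u) = \sum_{r \equiv m \ (\mathrm{mod}\ n)} (-1)^r q^{r(r-1)/2} u^r. \]
Let $M(u)$ be the matrix~\eqref{defM} with $\theta_m(u)$ in place of $\theta_m$, and let $D(u)$ be its determinant. This is a holomorphic function on $\C^\times$, and we must show that $D(1)=0$.

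If $\zeta^n=1$ then $M(\zeta u)_{ij} = \zeta^{j-i} M(u)_{ij}$, and so $D(\zeta u) = D(u)$. The Laurent expansion of $D$ therefore takes the form $\sum_{j \in \Z} d_j u^{nj}$.

Next we note that $\theta_{m+1}(u) = -u \, \theta_m(qu)$. Replacing $(i,j)$ by $(i+k,j+k+1)$ increases $j-i$ by one, and does not change $(k+1)i-kj$. Hence
\[ M(u)_{i+k,\,j+k+1} = -u \, M(qu)_{ij}. \]
The permutations of the rows and columns on the left have combined sign $(-1)^{(n-1)(2k+1)} = (-1)^{n-1}$. Taking determinants gives $D(u) = -u^n D(qu)$. So $d_j = -q^{n(j-1)} d_{j-1}$, and it follows that
\[ d_j = (-1)^j q^{nj(j-1)/2} d_0 \qquad \text{for all } j \in \Z. \]
In particular $d_{1-j} = -d_j$, and so $D(1) = \sum_j d_j = 0$.
\end{proof}

\section{The degenerate matrix}
\label{sec:cusp}

When $q=0$ we have $\theta_0 = 1$, $\theta_1 = -1$ and $\theta_m=0$ otherwise. So the non-zero entries of $M_0$ are $x_i$ in position $(i,i)$ and $-x_{i-k}$ in position $(i,i+1)$.

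For $a \in \Z/n\Z$ and $0<s<n$ we call the monomial
\[ [a;s] = x_a x_{a+1} \cdots x_{a+s-1} \]
the {\em arc} of length $s$ that {\em starts} at $a$ and {\em ends} at $a+s$. Two arcs are {\em adjacent} if one starts where the other ends. Adjacent arcs of lengths $s$ and $t$ may be exchanged without changing their product:
\begin{equation}
\label{swap}
[c;s] \, [c+s;t] = [c+t;s] \, [c;t].
\end{equation}
We call this operation a {\em swap}.

The {\em boundary} of a monomial $\prod_a x_a^{e_a}$ is the element $(w-1) \sum_a e_a w^a$ of the ring $\Lambda = \C[w]/(w^n-1)$. The arc $[a;s]$ has boundary $w^{a+s} - w^a$. So the boundary of a product of arcs is the sum of the ends minus the sum of the starts, and there is cancellation in this expression if and only if two of the arcs are adjacent.

\begin{Lemma}
\label{lem:two}
Let $s$ and $t$ be distinct positive integers with $s+t<n$. If $[a;s][b;t] = [a';s][b';t]$ then the two pairs of arcs are either equal or related by a swap. In particular the space of linear relations between the $n^2$ products $[a;s][b;t]$ has dimension $n$, with basis~\eqref{swap}.
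\end{Lemma}

\begin{proof}
Comparing boundaries shows that either both pairs are adjacent or neither is. In the first case the product is an arc $[c;s+t]$, and each pair is one of the two pairs in~\eqref{swap}. In the second case we have equalities of multisets $\{a,b\} = \{a',b'\}$ and $\{a+s,b+t\} = \{a'+s,b'+t\}$. If the pairs are different then $a'=b \ne a = b'$. But then $a+s$ is equal to neither $a'+s$ nor $b'+t$, and this is a contradiction.
\end{proof}

Let $y$ and $z$ be the column vectors with entries
\begin{equation}
\label{yz}
y_j = [j-k;k] \quad \text{ and } \quad z_i = [i+1;l].
\end{equation}
Since $l \equiv -k-1 \pmod{n}$ we have
\begin{equation}
\label{three}
x_i y_i = x_{i-k} y_{i+1}, \qquad z_j x_j = z_{j-1} x_{j-k-1}, \qquad z_a y_a = z_{a+k} y_{a+k+1}.
\end{equation}
These are the swaps for the pairs of lengths $\{1,k\}$, $\{1,l\}$ and $\{k,l\}$. They correspond respectively to the $i$th row of $M_0$, the $j$th column of $M_0$, and the coefficient of $x_a$ in $M_0$. In particular $M_0 y = 0$ and $z^T M_0 = 0$. Deleting row $0$ and column $0$ from $M_0$ leaves a triangular matrix with determinant $x_1 \cdots x_{n-1} = y_0 z_0$. Therefore $M_0$ has rank $n-1$ and
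\begin{equation}
\label{adj}
\adj M_0 = y z^T.
\end{equation}

\section{Proof of Theorem~\ref{thm1}(i)}
\label{sec:basic}

We repeatedly use the following remark. If a matrix depends holomorphically on $q$, then its rank for general $q$ is at least its rank at $q=0$.

Let $A_q = \adj M_q$. We consider the finite dimensional vector spaces
\begin{align*}
R_q &= \{ \text{row vectors $\rho$ of linear forms} : \rho A_q = 0 \}, \\
C_q &= \{ \text{column vectors $\gamma$ of linear forms} : A_q \gamma = 0 \}, \\
L_q &= \{ \text{constant $n \times n$ matrices $N$} : \tr(N A_q) = 0 \}.
\end{align*}

\begin{Lemma}
\label{lem:general}
For general $q$ the following statements hold.
\begin{enumerate}
\item The space $E_q$ has dimension $n$ and rank $n-1$, and $L_q = E_q$.
\item The rows of $M_q$ are a basis for $R_q$, and the columns of $M_q$ are a basis for $C_q$.
\item We have $A_q = YZ^T$, where $Y$ and $Z$ are column vectors of forms of degrees $k$ and $l$, each having no common factor.
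\end{enumerate}
\end{Lemma}

\begin{proof}
The integers $1,k,l$ are distinct and have sum $n$. So by~\eqref{adj} and Lemma~\ref{lem:two} each of $R_0$, $C_0$ and $L_0$ has dimension $n$. Hence for general $q$ each of $R_q$, $C_q$ and $L_q$ has dimension at most $n$. Also, for general $q$, we have $A_q \ne 0$ and $\dim E_q = n$, and both the rows and the columns of $M_q$ are linearly independent over $\C$, since all this is true for $q=0$.

By Proposition~\ref{prop:det} the rank is $n-1$ and $M_q A_q = A_q M_q = 0$. This proves (ii). For any constant matrix $N$ we have
\begin{equation}
\label{deriv}
\det(M_q + tN) = t \tr(N A_q) + O(t^2).
\end{equation}
If $N \in E_q$ then the left hand side vanishes. So $E_q \subset L_q$, and this proves (i).

Since $A_q$ has rank one we may write $A_q = f Y Z^T$, where $f$ is a form and each of $Y$ and $Z$ is a vector of forms without common factor. Then $M_q Y = 0$ and $Z^T M_q = 0$. The kernel of $M_0$ is generated by the vector $y$ in~\eqref{yz}, and so contains no non-zero vector of forms of degree less than $k$. The same is therefore true of $M_q$ for general $q$, whence $\deg Y \ge k$. Likewise $\deg Z \ge l$. Since $A_q$ has degree $n-1 = k+l$, this proves (iii).
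\end{proof}

We now fix $q$ as in Lemma~\ref{lem:general} and check that $E_q$ is basic.

If $N$ belongs to a space of rank $n-1$ containing $E_q$, then by~\eqref{deriv} we have $N \in L_q = E_q$. So $E_q$ is unliftable. (This is an instance of Draisma's criterion \cite{D}.)

Parts (ii) and (iii) of the lemma say that the rows of $M_q$ are a basis for the linear syzygies between the entries of $Y$, and the columns are a basis for the linear syzygies between the entries of $Z$. So $E_q$ is unexpandable.

Finally, since the entries of $Y$ have no common factor, there is an exact sequence of sheaves on $\PP^{n-1}$
\[ 0 \longrightarrow \OO(-k) \stackrel{Y}{\longrightarrow} \OO^n \longrightarrow \EE \longrightarrow 0. \]
Hence $c_1(\EE) = k$ and $H^0(\EE) = \C^n$. The entries of $Y$ are linearly independent. Indeed if $vY=0$ for a non-zero constant row vector $v$, then $x_0 v, \ldots, x_{n-1} v$ would be a basis for $R_q$, and $M_q$ would have rank one. Now suppose that $\EE = \EE_1 \oplus \EE_2$. The map $\OO^n \to \EE$ is then the direct sum of two surjections $H^0(\EE_i) \otimes \OO \to \EE_i$. Its kernel is torsion free of rank one, so one of these surjections is injective, say the second. Then $Y$ takes values in the subspace $H^0(\EE_1) \subset \C^n$. By linear independence this subspace is all of $\C^n$, and so $\EE_2=0$. The same arguments apply to $\FF$, with $Z$ and $l$ in place of $Y$ and $k$. So $E_q$ is strongly indecomposable. \qed

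\section{Proof of Theorem~\ref{thm1}(ii)}
\label{sec:vary}

We identify $V$ with $\C^n \otimes \C^n \otimes \C^n$, so that $e_a \otimes e_i \otimes e_j$ is the matrix with $x_a$ in position $(i,j)$ and zeros elsewhere. Let $\g$ be the Lie algebra of $G$. A dash denotes the derivative with respect to $q$. We put
\[ \Theta_q = \sum_{m \in \Z/n\Z} \theta_m w^m \in \Lambda, \]
and
\[ J = \{ t \in \Z/n\Z : kt = 0 \text{ or } (k+1)t = 0 \}. \]

\begin{Lemma}
\label{lem:indep}
If $n \ge 7$ then for general $q$ the elements $\Theta'_q$ and $w^t \Theta_q$, for $t \in J$, are linearly independent.
\end{Lemma}

\begin{proof}
It suffices to prove this for $q=0$, where
\[ \Theta_0 = 1-w \quad \text{ and } \quad \Theta'_0 = w^2 - w^{-1} = -(1-w)(w^{-1} + 1 + w). \]
Suppose that $c \, \Theta_0 = \lambda \Theta'_0$, where $\lambda \in \C$ and $c$ is a linear combination of the $w^t$ for $t \in J$. Then
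\begin{equation}
\label{const}
c + \lambda (w^{-1} + 1 + w)
\end{equation}
is killed by $1-w$, and so all $n$ of its coefficients are equal.

The set $J$ is the union of two subgroups whose orders are coprime proper divisors of $n$. Therefore $\pm 1 \notin J$ and
\[ |J| + 2 \le \frac{n}{2} + \frac{n}{3} + 1 < n, \]
where the last inequality uses $n \ge 7$. So there exists $t \notin J \cup \{\pm 1\}$. The coefficient of $w^t$ in~\eqref{const} is $0$, and the coefficient of $w$ is $\lambda$. It follows that $\lambda = 0$ and $c=0$.
\end{proof}

The next proof uses a standard averaging argument; see for example \cite{R}.

\begin{Proposition}
\label{prop:vary}
If $n \ge 7$ then $M'_q \notin \g \cdot M_q$ for general $q$.
\end{Proposition}

\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity, and define $S, \Delta \in \GL_n$ by $S e_i = e_{i+1}$ and $\Delta e_i = \zeta^i e_i$. The elements $(S,S,S)$ and $(\Delta, \Delta^{-k-1}, \Delta^k)$ generate a finite subgroup $H \subset G$. This subgroup fixes
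\[ M_q = \sum_{i,j} \theta_{j-i} \, e_{(k+1)i-kj} \otimes e_i \otimes e_j \]
for every $q$, and so it also fixes $M'_q$.

Suppose that $M'_q = \xi \cdot M_q$ with $\xi \in \g$. Averaging over $H$ we may assume that $\xi$ commutes with $H$. The matrices commuting with both $S$ and $\Delta^e$ are the linear combinations of the $S^t$ with $et=0$ in $\Z/n\Z$. So $M'_q$ is a linear combination of the tensors
\[ (1 \otimes S^{-t} \otimes 1) M_q \ \text{ with } (k+1)t=0, \qquad (1 \otimes 1 \otimes S^t) M_q \ \text{ with } kt=0. \]
Each of these is obtained from $M_q$ by replacing every $\theta_m$ by $\theta_{m-t}$, that is, by replacing $\Theta_q$ by $w^t \Theta_q$. Hence $\Theta'_q$ is a linear combination of the $w^t \Theta_q$ for $t \in J$. For general $q$ this is ruled out by Lemma~\ref{lem:indep}.
\end{proof}

An orbit $O \subset V$ is a locally closed submanifold, with tangent space $\g \cdot M$ at $M$. So if $M_{q_0} \in O$, and $q_0$ is an accumulation point of the set $\{ q : M_q \in O \}$, then $M'_{q_0} \in \g \cdot M_{q_0}$. By Proposition~\ref{prop:vary} all but countably many points of this set are isolated. The set is therefore countable. Since an equivalence class of spaces corresponds to the union of an orbit and its transpose, Theorem~\ref{thm1}(ii) follows. \qed

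\begin{Remark}
\label{rem:five}
The only case excluded from Theorem~\ref{thm1}(ii) is $(k,l)=(2,3)$, which has rank $5$. In this case every $E_q$ is equivalent to $E_0$. Indeed by Jacobi's triple product formula $\Theta_q(\zeta^s) = \phi(s) \Theta_0(\zeta^s)$, where $\phi$ is even and nowhere zero. Any such function on $\Z/6\Z \setminus \{0\}$ is the product of a function of $s \bmod 2$ and a function of $s \bmod 3$. So $\Theta_q = f g \Theta_0$ for some units $f \in \C[w^3]$ and $g \in \C[w^2]$ of $\Lambda$. As in the last proof, multiplication by $f$ and $g$ is achieved by column and row operations.
\end{Remark}

\section{Proof of Theorem~\ref{thm2}}
\label{sec:comp}

We compute the tangent space to $\Sing$ at $M_0$, and show that it is accounted for by our family. This method is similar to that used by Pym and Schedler \cite{PS} for elliptic Poisson structures. Throughout this section $n$ is coprime to $k(k+1)$. In particular $n$ is odd, and so $n \ge 7$.

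By~\eqref{adj} the Zariski tangent space to $\Sing$ at $M_0$ is contained in
\[ T = \{ N \in V : z^T N y = 0 \}. \]
We identify the basis vector $e_a \otimes e_i \otimes e_j$ of $V$ with the triple of arcs $(x_a, y_j, z_i)$, of lengths $(s_1,s_2,s_3) = (1,k,l)$. Then $T$ is spanned by the differences of triples with the same product. Applying elementary matrices in $\g$ to $M_0$, and using~\eqref{three}, we see that $\g \cdot M_0$ contains the difference of any two triples related by a swap.

We have $M'_0 = \sum_i N_i$ where
\[ N_i = e_{i-2k} \otimes e_i \otimes e_{i+2} - e_{i+1} \otimes e_{i-k+1} \otimes e_{i-k}. \]
The arcs in these two triples start at
\begin{equation}
\label{starts}
(i-2k, \, i-k+2, \, i+1) \quad \text{ and } \quad (i+1, \, i-2k, \, i-k+2),
\end{equation}
and in both cases the ends are $i-2k+1$, $i+2$, $i-k$ in some order. A monomial is determined by its degree and its boundary, so the two triples have the same product.

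\begin{Lemma}
\label{lem:tangent}
The space $T$ is spanned by $\g \cdot M_0$ and $N_0, \ldots, N_{n-1}$.
\end{Lemma}

\begin{proof}
We take two triples with the same product. We show that either they are joined by a sequence of swaps, or their difference is $\pm N_i$ for some $i$. Comparing boundaries shows that either both triples contain a pair of adjacent arcs, or neither does.

\smallskip
(i) Suppose that neither does. Then the triples have the same multiset of starts, and the same multiset of ends. If they have an arc in common then we are done by Lemma~\ref{lem:two}. Otherwise the three starts are distinct and are permuted cyclically. Exchanging the triples if necessary, they are $(a_1,a_2,a_3)$ and $(a_3,a_1,a_2)$. Comparing ends gives
\[ \{a_1+s_1, \, a_2+s_2, \, a_3+s_3\} = \{a_3+s_1, \, a_1+s_2, \, a_2+s_3\}. \]
Since the $a_i$ are distinct, and so are the $s_i$, this forces $a_1+s_1 = a_2+s_3$ and $a_2+s_2 = a_3+s_1$. Hence $a_2 = a_1+k+2$ and $a_3 = a_1+2k+1$. These are the triples~\eqref{starts} with $i = a_1+2k$.

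\smallskip
(ii) Suppose that both do. In the first triple, let the adjacent pair have product $[r+s;n-s]$ and let the remaining arc be $[p;s]$. The data $(s,p,r)$ determine the triple up to a swap, and the product is
\[ x_0 x_1 \cdots x_{n-1} \, \frac{[p;s]}{[r;s]}. \]
We define $(s',p',r')$ likewise for the second triple.

If $p=r$ then both triples are partitions of $\Z/n\Z$ into three arcs. There are $2n$ such partitions. Swapping the arc of length $1$ forwards twice rotates a partition by one step, so they are all joined by swaps.

If $p \ne r$ then the boundary is $w^{p+s} + w^r - w^p - w^{r+s}$, with no cancellation. So $p' \ne r'$ and
\[ \{p, \, r+s\} = \{p', \, r'+s'\}, \qquad \{p+s, \, r\} = \{p'+s', \, r'\}. \]
First suppose that $p'=p$. If $s'=s$ then $r'=r$ and we are done. If not then $r = p+s'$ and $r' = p+s$. After at most one swap, each triple becomes the one whose arcs of lengths $s$ and $s'$ start at $p$, and whose third arc ends at $p$.

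Now suppose that $p' \ne p$. Then $p' = r+s$ and $r' = p-s'$. We have $s+s' \not\equiv 0 \pmod{n}$, since $n$ is odd and $s_1+s_2+s_3=n$. So $r \ne p'+s'$, and hence $r = r'$. It follows that $p = r+s'$ and $s \ne s'$. After at most one swap, each triple becomes the one whose arcs of lengths $s$ and $s'$ end at $r+s+s'$, and whose third arc starts there.
\end{proof}

\begin{Lemma}
\label{lem:lower}
For general $q$ we have $\dim (\g \cdot M_q + \C M'_q) \ge \dim T$.
\end{Lemma}

\begin{proof}
For $h \in \C^n$ there is a diagonal element $\xi_h \in \g$ that multiplies each triple with product $\prod_a x_a^{e_a}$ by $\sum_a h_a(e_a - 1)$. Every triple appearing in $M_0$ has product $x_0 x_1 \cdots x_{n-1}$, and so $\xi_h \cdot M_0 = 0$. The vectors
\begin{equation}
\label{vectors}
\xi \cdot M_q \ \ (\xi \in \g), \qquad M'_q, \qquad q^{-1} \xi_h \cdot M_q \ \ (h \in \C^n)
\end{equation}
are therefore holomorphic in $q$. For $q \ne 0$ they belong to $\g \cdot M_q + \C M'_q$. By Lemma~\ref{lem:tangent} it suffices to show that at $q=0$ their span contains every $N_i$.

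Let $\prod_a x_a^{e_a}$ be the product of either triple in $N_0$, and put $v = \sum_a (e_a-1) w^a \in \Lambda$. At $q=0$ the last vector in~\eqref{vectors} is
\[ \xi_h \cdot M'_0 = \sum_i \lambda_i(h) N_i, \qquad \text{where } \ \lambda_i(h) = \sum_a h_{a+i} (e_a-1). \]
The map $h \mapsto (\lambda_i(h))_i$ is given by a circulant matrix, whose eigenvalues are the values of $v$ at the $n$th roots of unity. We have $v(1)=0$, and computing the boundary gives
\begin{align*}
(w-1) v &= w^{1-2k} + w^2 + w^{-k} - w^{-2k} - w^{2-k} - w \\
&= (w-1)(w^{-k}-1)(w^{-k}-w).
\end{align*}
Since $n$ is coprime to $k(k+1)$, the other $n-1$ eigenvalues are non-zero. So the image of the map is the hyperplane $\sum_i \lambda_i = 0$. Together with $M'_0 = \sum_i N_i$ this gives every $N_i$.
\end{proof}

Let $W$ be the Zariski closure of $\bigcup_q G \cdot M_q$. It is irreducible, being the closure of the image of a connected complex manifold under a holomorphic map. It contains $M_0$, and by Proposition~\ref{prop:det} it is contained in $\Sing$. For general $q$, Lemma~\ref{lem:lower} gives
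\[ \dim W \ \ge \ \dim (\g \cdot M_q + \C M'_q) \ \ge \ \dim T \ \ge \ \dim_{M_0} \Sing \ \ge \ \dim W. \]
So equality holds throughout, and $W$ is an irreducible component of $\Sing$. By Proposition~\ref{prop:vary} the orbit of $M_q$ has dimension $\dim W - 1$ for general $q$. The union of these orbits is Zariski dense in $W$, and so meets the open set on which the orbit dimension is largest. A general orbit in $W$ therefore has codimension one. \qed

\end{document}
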